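\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\XN}{\mathcal X_N}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fh}{\mathfrak h}

\title[Photo-acoustic inversion from one point]{Photo-acoustic inversion from one point without contrast agents:\\ The full Maxwell model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the photo-acoustic imaging modality, modeled by the full Maxwell system coupled to the acoustic wave equation, when the pressure is recorded at a single point. This measurement geometry has been treated by placing a resonating nano-particle at each point to be imaged. We prove that no particle is needed. The pressure at one boundary point, generated by interfering plane waves of one fixed frequency, determines the complex permittivity, the sound speed, the mass density and the Gr\"uneisen coefficient. There is no smallness condition and no condition on the acoustic rays, and the sound speed is only bounded and measurable. For the permittivity, an arbitrarily short recording is enough.

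The permittivity is found by a null method. We tune the multipole coefficients of the incident field until the recorded signal vanishes to high order at the initial time. We show that the tuned coefficients give, asymptotically, the complex moments of the permittivity on the planes through the detector. The main step is a weighted estimate for electromagnetic fields that vanish to high order at a point and whose scattered part is outgoing.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Introduction}
In a photo-acoustic experiment, a body $\Omega\subset\R^3$ absorbs part of an electromagnetic pulse and emits a pressure wave. We take the permeability constant and fix a wave number $k>0$. The electromagnetic field solves
\begin{equation}\label{maxwell}
\left\{\begin{aligned}
&\nabla\times E=ikH,\qquad \nabla\times H=-ik\eps E\quad\text{in }\R^3,\\
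&(E-E^i,H-H^i)\ \text{satisfies the Silver--M\"uller radiation condition},
\end{aligned}\right.
\end{equation}
where $(E^i,H^i)$ is the incident field and $\eps$ is the complex relative permittivity. The pressure solves
\begin{equation}\label{wave}
\left\{\begin{aligned}
&\partial_t^2p-\rho c^2\,\nabla\cdot(\rho^{-1}\nabla p)=0\quad\text{in }\R^3\times\R,\\
&p(\cdot,0)=\Gamma\,\Im(\eps)\,|E|^2,\qquad \partial_tp(\cdot,0)=0,
\end{aligned}\right.
\end{equation}
where $c$ is the sound speed, $\rho$ the mass density and $\Gamma$ the Gr\"uneisen coefficient. The inverse problem is to find these coefficients from the recorded pressure. The results depend on where the pressure is recorded and on what is added to the body.

\begin{itemize}
\item \emph{A surface of detectors.} If the acoustic medium is known, one first recovers $p(\cdot,0)$, see \cite{KK,SU}. One then recovers $\eps$ from these internal data. For the Maxwell system, the second step was studied for small conductivities in \cite{BRUZ} and through its linearization in \cite{BZ}. For an unknown sound speed and one source, the uniqueness results of \cite{LU,KU,KL,Mo} require structural assumptions. In \cite{ISTU} the speed is determined from point sources placed throughout the region of interest.

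\medskip
\item \emph{One detector, with nano-particles.} Plasmonic contrast agents were analyzed in \cite{TV}. Ghandriche and Sini \cite{GS1} showed that they make one detector sufficient. A particle is placed at $z\in\Omega$, the frequency is swept through a plasmonic resonance, and the position of the peak gives $\eps(z)$. In that work the sound speed is constant and the contrast of $\eps$ is small. In \cite{GS2} they also recover $c$ and $\rho$, provided that these are smooth, that any two points are joined by a unique acoustic geodesic, and that the absorption of the tissue is small. In both works a particle has to visit every point of $\Omega$.

\medskip
\item \emph{One detector, without nano-particles.} This is the case treated here. We vary the illumination and leave the body untouched. Patterned light with a single transducer is a familiar experimental idea when the pattern inside the sample is known. In \eqref{maxwell} the pattern depends on the unknown $\eps$, and it is not observed anywhere. The detector gives one weighted integral of $|E|^2$ at each time, with an unknown weight. Thus neither internal data nor electromagnetic boundary data are available to start from. We are not aware of an earlier uniqueness result for this problem.
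\end{itemize}

\subsection{Statement of the results}
The detector is at the origin. We write $r=|x|$ and choose the unit of length so that the bounded open set $\Omega$ satisfies $\overline\Omega\subset B:=\{r<1\}$. A medium $(\eps,\Gamma,c,\rho)$ is called \emph{admissible} if the following conditions hold.

\begin{enumerate}
\item[(H1)] $\eps\in C^3(\R^3)$, $\Re\eps>0$, $\Im\eps\ge0$, and $\eps=1$ outside $\Omega$.
\item[(H2)] $\Gamma$ and $c$ are measurable and $\rho$ is Lipschitz on $\R^3$. All three lie between two positive constants, and $c=\rho=1$ outside $\Omega$.
\item[(H3)] There are $m\geq0$, $C>0$ and a nonempty open cone $\mathcal C$ with vertex $0$ such that
\[
\Im\eps(x)\le Cr^m\ \text{ in }\R^3,\qquad \Im\eps(x)\ge C^{-1}r^m\ \text{ for $x\in\mathcal C$ near $0$}.
\]
\end{enumerate}

Condition (H3) says that the detector touches the absorbing region. It holds with $m=0$ if $\Im\eps(0)>0$. It also holds if $0\in\partial\Omega$, the boundary is $C^1$ there, and $\Im\eps$ is comparable to a power of the distance to $\partial\Omega$ near $0$. Neither $m$ nor $\mathcal C$ is assumed to be known.

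Problem \eqref{maxwell} is well posed \cite[Chapter 9]{CK}. The recorded signal $p(0,\cdot)$ is an even tempered distribution of time, see Section \ref{sec-pressure}. Given $T\in(0,\infty]$, fix an even $\chi\in C_0^\infty(-T,T)$ equal to $1$ near $0$, and define the averaged pressure
\begin{equation}\label{pstar}
p^\star(s):=\frac1{\sqrt{4\pi s}}\int_\R\chi(t)\,e^{-t^2/4s}\,p(0,t)\,dt,\qquad s>0 .
\end{equation}

We next describe the incident fields. Let $\mathbb Y_l\subset L^2(\Sp)$ be the space of spherical harmonics of degree $l$. Let $\fj_l(r):=(2l+1)!!\,k^{-l}j_l(kr)$ be the spherical Bessel function, normalized to behave like $r^l$ at $0$. For $Y\in\mathbb Y_l$, $l\ge1$, set
\begin{equation}\label{multipole}
u_Y:=\fj_l(r)\,Y(x/r),\qquad E_Y:=-\frac{ik}{l(l+1)}\,x\times\nabla u_Y,\qquad H_Y:=\frac1{ik}\nabla\times E_Y .
\end{equation}
Then $x\cdot E_Y=0$ and $x\cdot H_Y=u_Y$. The pairs $(E_Y,H_Y)$ and $(H_Y,-E_Y)$ are the regular TE and TM multipoles of order $l$. Both are superpositions of plane waves. We put
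\begin{equation}\label{XN}
\XN:=\operatorname{span}\{\text{TE multipoles of order}\le N-1,\ \text{TM multipoles of order}\le N\}.
\end{equation}
For orthonormal $e,e'\in\R^3$, let $\zeta:=e+ie'$ and let $\Pi_\zeta$ be the plane spanned by $e$ and $e'$. Let $Y_l^\zeta\in\mathbb Y_l$ be the positive multiple of $\theta\mapsto(\zeta\cdot\theta)^l$ with unit norm.

\begin{theorem}\label{thm1}
Let the medium be admissible and let $T>0$. There is $N_0$ such that the following holds for all $N\ge N_0$ and all $\zeta$.

\smallskip\noindent
1) The affine space $(E_{Y_N^\zeta},H_{Y_N^\zeta})+\XN$ contains exactly one incident field for which
\begin{equation}\label{null}
p^\star(s)=\mathcal O(s^{N+m/2})\qquad\text{as }s\to0 .
\end{equation}
We call it the null illumination. For small $s$, the function $p^\star(s)$ has a unique minimizer on this affine space, and the minimizer tends to the null illumination as $s\to0$.

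\smallskip\noindent
2) Write the magnetic part of the null illumination as $x\cdot H^i=\sum_{l\le N}u_{Z_l}$ with $Z_l\in\mathbb Y_l$, and set
\[
\alpha_{N,n}(\zeta):=\int_{\Sp}Z_{N-n}\,\overline{Y^\zeta_{N-n}} .
\]
Then, for each fixed $n\ge1$, as $N\to\infty$,
\begin{equation}\label{formula}
\alpha_{N,n}(\zeta)=-\frac{k^2}{4\pi N}\int_{\Pi_\zeta}(\eps(x)-1)\,(\zeta\cdot x)^n\,dA(x)+\mathcal O(N^{-2}).
\end{equation}
\end{theorem}

The right-hand side of \eqref{formula} does not involve $\Gamma$, $c$ or $\rho$. This separates the electromagnetic unknown from the acoustic ones and leads to our main result.

\begin{theorem}\label{thm2}
Assume that $0\in\partial\Omega$ and $\Omega\subset\{x_3>0\}$. Let $\Theta\subset\Sp$ be any nonempty open set. Let $(\eps_j,\Gamma_j,c_j,\rho_j)$, $j=1,2$, be admissible media such that
\begin{equation}\label{data}
p_1(0,\cdot)=p_2(0,\cdot)\quad\text{on }(-T,T)
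\end{equation}
for all the incident fields
\[
E^i=d\,e^{ik\theta\cdot x}+d'e^{ik\theta'\cdot x},\qquad\theta,\theta'\in\Theta,\quad d,d'\in\C^3,\quad d\cdot\theta=d'\cdot\theta'=0 .
\]

\noindent
1) For any $T>0$, we have $\eps_1=\eps_2$.

\smallskip\noindent
2) If $T=\infty$ and $\Im\eps_1>0$ in $\Omega$, then also $\rho_1=\rho_2$, $c_1=c_2$ and $\Gamma_1=\Gamma_2$ almost everywhere in $\Omega$.
\end{theorem}

The geometric assumption only asks that the body lies on one side of a plane through the detector. For a convex body, every boundary point will do. No coefficient is assumed to be known anywhere in $\Omega$, not even near the detector.

The proofs rest on two observations. First, the initial pressure is nonnegative. Hence the rate at which $p^\star$ vanishes equals, up to a fixed shift, the order to which $E$ vanishes at the detector, whatever the acoustic medium is. Second, a total field that vanishes to order $N$ and contains no incident multipole of higher order is close to the free multipole of order $N$, in a norm with weight about $r^{-N}$. The null illumination thus produces a complex geometric optics solution inside the unknown medium, and the data tell us when we have found it.

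Several tools are classical. The reduction of the Maxwell system to a Schr\"odinger system is due to Colton and P\"aiv\"arinta \cite{CP}. Estimates with weights $r^{-\tau}$, where $\tau$ avoids the spectrum of the sphere, come from strong unique continuation, see \cite{JK}. Logarithmic phases were introduced in inverse problems by Kenig, Sj\"ostrand and Uhlmann \cite{KSU}. They were used for the Maxwell system in \cite{KeSaU} and for reconstruction in \cite{NS}. In those works the pole is outside the closed domain and the solutions are paired with boundary measurements of the same field. Here the pole is the acoustic detector, and the solution is selected by its order of vanishing there. The induction in Lemma \ref{lem-moments} follows \cite{DKSU}. The Gaussian average \eqref{pstar} is Kannai's transform \cite{Ka}, and the energy argument for the density in Section \ref{sec-acoustic} is in the spirit of \cite{Al}.

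\subsection{Inversion of the photo-acoustic data using null illuminations}
The proofs give the following procedure.

\begin{enumerate}
\item From the signals of pairs of plane waves, compute $p^\star(s)$ for finite sums of multipoles. It is a Hermitian form in the incident field.

\smallskip
\item For given $N$ and $\zeta$, minimize this form on $(E_{Y_N^\zeta},H_{Y_N^\zeta})+\XN$ and let $s\to0$. This is a finite linear least squares problem. It does not require knowing $m$.

\smallskip
\item Read the moments of the permittivity from the minimizer:
\[
\int_{\Pi_\zeta}(\eps-1)(\zeta\cdot x)^n\,dA=-\frac{4\pi}{k^2}\lim_{N\to\infty}N\alpha_{N,n}(\zeta),\qquad n\geq1 .
\]

\item Recover $\eps$ from these moments by analytic continuation and inversion of the Funk transform, as in Lemma \ref{lem-moments}.

\smallskip
\item The fields $E$ are now known. Their products give the acoustic heat kernel with pole at the detector, up to a factor independent of time. This determines $\rho$, $c$ and $\Gamma$.
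\end{enumerate}

\begin{remark}
Infinitely many illuminations are necessary in part 2) of Theorem \ref{thm2}. If $c=\rho=1$, the signal depends only on the integrals of $\Gamma\Im(\eps)|E|^2$ over the spheres centered at $0$. For finitely many fields, one can perturb $\Gamma$ without changing these integrals. Some condition on the position of the detector is also needed in step (4), since the moments in \eqref{formula} vanish when $\eps$ is radial.
\end{remark}

\begin{remark}
Our results concern exact data, and we prove no stability estimate. They also require $\eps$ to be $C^3$ across $\partial\Omega$. A jump of the permittivity at the surface of the body, which is allowed in \cite{GS1,GS2}, is not covered.
\end{remark}

The paper is organized as follows. In Section \ref{sec2}, we prove Theorem \ref{thm1}, postponing two propositions on the electromagnetic fields. In Section \ref{sec3}, we prove Theorem \ref{thm2}. The first proposition, on the local behavior of the fields, is proved in Section \ref{sec4}. The second one, an a priori estimate, is proved in Section \ref{sec5}. Section \ref{sec6} collects the facts on special functions and the published results that we use.

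\section{Proof of Theorem \ref{thm1}}\label{sec2}

\subsection{The fields near the detector}
Set $V:=\sqrt\eps\,E$, $U:=(V,H)$ and $a:=\nabla\eps/\eps$. The Maxwell system gives $\nabla\cdot H=0$ and $\nabla\cdot E=-a\cdot E$. Taking one more curl and using
\[
\nabla(a\cdot E)=(a\cdot\nabla)E+(E\cdot\nabla)a+ik\,a\times H,
\]
we obtain
\begin{align}
\Delta H+k^2\eps H&=ik\,\nabla\eps\times E,\label{eqH}\\
\Delta V+k^2\eps V&=\frac{\Delta\sqrt\eps}{\sqrt\eps}\,V-(V\cdot\nabla)a-ik\sqrt\eps\,a\times H.\nonumber
\end{align}
Therefore
\begin{equation}\label{schr}
(\Delta+k^2)U=QU,
\end{equation}
where the $6\times6$ matrix $Q$ is of class $C^1$ and is supported in $\overline\Omega$. In particular $U\in C^2$.

We say that a field has \emph{exact order} $n$ if it equals a nonzero homogeneous polynomial field of degree $n$ plus $o(r^n)$ as $r\to0$. Let $\mathcal S$ be the space of solutions of the two Maxwell equations near $\overline B$, and put
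\[
\mathcal Z_N:=\{(E,H)\in\mathcal S:\ E=\mathcal O(r^N)\},\qquad d_N:=\dim\XN=2\sum_{l=1}^{N-1}(2l+1)+2N+1 .
\]

\begin{proposition}\label{prop-local}
Let $N\ge2$.
\begin{enumerate}
\item If $(E,H)\in\mathcal S\setminus\mathcal Z_N$, then $E$ has an exact order $n\le N-1$.
\item If $(E,H)\in\mathcal Z_N$, then $H=\mathcal O(r^{N-1})$ and $\nabla H=\mathcal O(r^{N-2})$.
\item The codimension of $\mathcal Z_N$ in $\mathcal S$ is at most $d_N$. Its codimension in the subspace $\{E(0)=0\}$ is at most $d_N-3$.
\end{enumerate}
\end{proposition}

\begin{proof}See Section \ref{sec4}.\end{proof}

For $\tau\in\mathbb N$, we use the weighted norm
\begin{equation}\label{norm}
\|u\|_\tau^2:=\int_B|u|^2\,r^{-2\tau-2}\,dx .
\end{equation}
It is finite if $u$ is bounded by a multiple of $r^\tau$.

\begin{proposition}\label{prop-apriori}
There are $N_0$ and $C$ such that the following holds for $N\ge N_0$.
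\begin{enumerate}
\item The only incident field in $\XN$ whose total field is in $\mathcal Z_N$ is zero.
\item Let $Y\in\mathbb Y_N$ have unit norm. If the total field $(E,H)$ of an incident field in $(E_Y,H_Y)+\XN$ is in $\mathcal Z_N$, then
\begin{equation}\label{apriori}
\|E\|_N+\|H-H_Y\|_{N-1}\le\frac CN .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}See Section \ref{sec5}.\end{proof}

\subsection{The pressure near the initial time}\label{sec-pressure}
Put $b:=1/(\rho c^2)$ and $\mathcal A:=-b^{-1}\nabla\cdot\rho^{-1}\nabla$. This operator is nonnegative and self-adjoint in $L^2(b\,dx)$. The pressure is $p(\cdot,t)=\cos(t\sqrt{\mathcal A})f$, where $f:=\Gamma\Im(\eps)|E|^2$.

By the heat kernel bounds of Section \ref{sec-cited}, $(1+\mathcal A)^{-1}$ maps $L^2$ boundedly into the bounded continuous functions. Hence $\int\varphi(t)p(\cdot,t)\,dt$ is continuous for each Schwartz function $\varphi$. Its value at $0$ defines the distribution $p(0,\cdot)$, and
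\begin{equation}\label{distr}
\Big|\int\varphi(t)\,p(0,t)\,dt\Big|\le C\,\|\varphi-\varphi''\|_{L^1}\,\|f\|_{L^2}.
\end{equation}
Let $K(s,y)$ be the kernel of $e^{-s\mathcal A}$ between $0$ and $y$, with respect to $b\,dy$. The spectral theorem gives
\begin{equation}\label{P}
P(s):=\frac1{\sqrt{4\pi s}}\int_\R e^{-t^2/4s}p(0,t)\,dt=\int_\Omega K(s,y)\,b\,\Gamma\,\Im(\eps)\,|E|^2\,dy .
\end{equation}
By \eqref{distr}, there is $\delta>0$ such that, for $0<s<1$,
\begin{equation}\label{tail}
|p^\star(s)-P(s)|\le Ce^{-\delta/s}\|f\|_{L^2}.
\end{equation}

\begin{lemma}\label{lem-order}
If $E=\mathcal O(r^N)$, then $p^\star(s)=\mathcal O(s^{N+m/2})$. If $E$ has exact order $n$, then $p^\star(s)$ is comparable to $s^{n+m/2}$ as $s\to0$. Consequently, \eqref{null} holds if and only if $(E,H)\in\mathcal Z_N$.
\end{lemma}

\begin{proof}
By \eqref{tail}, it suffices to consider $P$. If $E=\mathcal O(r^n)$, then (H3) and the upper bound in \eqref{gauss} give
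\[
P(s)\le Cs^{-3/2}\int_{\R^3}e^{-|y|^2/Cs}|y|^{2n+m}\,dy\le Cs^{n+m/2}.
\]
For the lower bound, keep only $y\in\mathcal C$ with $|y|<\sqrt s$ in \eqref{P}, and put $y=\sqrt s\,x$. For small $s$ we get
\begin{equation}\label{lower}
P(s)\ge C^{-1}s^{m/2}\int_{\mathcal C\cap B}|x|^m\,|E(\sqrt s\,x)|^2\,dx .
\end{equation}
If $E$ has exact order $n$, then $s^{-n/2}E(\sqrt s\,\cdot)$ converges uniformly on $B$ to a nonzero polynomial field. Such a field cannot vanish on $\mathcal C\cap B$. This proves the second claim. The last claim follows from Proposition \ref{prop-local}(1).
\end{proof}

\subsection{The null illumination and proof of part 1)}\label{sec-null}
Consider the linear map $\XN\to\mathcal S/\mathcal Z_N$ that sends an incident field to the class of its total field. It is injective by Proposition \ref{prop-apriori}(1). By Proposition \ref{prop-local}(3), it is then bijective. Hence, for each $Y\in\mathbb Y_N$, exactly one incident field $h_*$ in $(E_Y,H_Y)+\XN$ has its total field in $\mathcal Z_N$. By Lemma \ref{lem-order}, it is the only one that satisfies \eqref{null}.

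We record one more consequence. Suppose that all the total fields generated by $\XN$ had $E(0)=0$. Then the injectivity above would contradict the second bound in Proposition \ref{prop-local}(3). So some of them has exact order $0$, and Lemma \ref{lem-order} shows that
\begin{equation}\label{m}
\frac m2=\sup\big\{\kappa:\ p^\star(s)=\mathcal O(s^\kappa)\text{ for every finite sum of multipoles}\big\}.
\end{equation}

We turn to the minimizer. Regard $P(s)$ and $p^\star(s)$ as Hermitian forms $P_s$ and $p^\star_s$ on the finite dimensional space $\C h_*+\XN$. Choose a basis $(h_i)$ of $\XN$ adapted to the filtration by the order of vanishing of $E$. The corresponding total fields have exact orders $n_i\le N-1$ and linearly independent leading polynomials. The Gram matrix of these polynomials in $L^2(\mathcal C\cap B,|x|^mdx)$ is positive definite. So, for small $s$ and $h=\sum\lambda_ih_i$, \eqref{lower} gives
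\[
P_s(h,h)\ge C^{-1}s^{m/2}\sum_i|\lambda_i|^2s^{n_i}\ge C^{-1}s^{N-1+m/2}|h|^2 .
\]
By \eqref{tail}, $p^\star_s$ is positive definite on $\XN$ for small $s$. It therefore has a unique minimizer $h_*+h$ on $h_*+\XN$, and $p^\star_s(h,h)=-p_s^\star(h_*,h)$. Using \eqref{tail} again and the Cauchy--Schwarz inequality for $P_s$, we obtain
\[
P_s(h,h)\le CP_s(h_*,h_*)+Ce^{-\delta/s}\le Cs^{N+m/2}.
\]
Hence $|h|\le C\sqrt s$. This proves part 1).

\subsection{The coefficients of the null illumination and proof of (\ref{formula})}
Let $(E,H)$ be the total field of the null illumination, with $Y=Y_N^\zeta$, and set $w:=x\cdot H$. Since $\nabla\cdot H=0$, we have $\Delta w=x\cdot\Delta H$. So \eqref{eqH} gives
\[
(\Delta+k^2)w=F:=-k^2(\eps-1)w+ik\,x\cdot(\nabla\eps\times E).
\]
As $x\cdot H_Y=u_Y$, the estimate \eqref{apriori} yields
\begin{equation}\label{F}
F=-k^2(\eps-1)u_Y+F',\qquad\|F'\|_N\le C/N .
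\end{equation}

Fix $n\ge1$, let $N>n$ and put $l:=N-n$. Let $\fh_l$ be the outgoing spherical Hankel function, normalized to behave like $r^{-l-1}$ at $0$, see \eqref{bessel}. We test the equation with
\[
v:=\fh_l(r)\,\overline{Y_l^\zeta(x/r)}
\]
and apply Green's formula in $\{\varrho<r<1\}$.

By Proposition \ref{prop-local}(2), $w=\mathcal O(r^N)$ and $\nabla w=\mathcal O(r^{N-1})$. So the term on $\{r=\varrho\}$ is $\mathcal O(\varrho^n)$ and tends to $0$ with $\varrho$. Near $\partial B$, the function $w$ is the sum of $x\cdot H^i$ and of a radiating solution of the Helmholtz equation, by the multipole expansion of the scattered field \cite[Chapter 6]{CK}. The radiating part does not contribute, because $v$ is radiating as well. Since $\fh_l\fj_l'-\fj_l\fh_l'=2l+1$ at $r=1$, we find the exact identity
\begin{equation}\label{green}
(2l+1)\,\alpha_{N,n}(\zeta)=\int_BF\,v\,dx .
\end{equation}

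We now estimate the right-hand side. By \eqref{F} and \eqref{bessel},
\[
\Big|\int_BF'v\,dx\Big|\le\|F'\|_N\,\|r^{N+1}v\|_{L^2(B)}\le C/N .
\]
Using \eqref{bessel} again in the main term, we get
\begin{equation}\label{almost}
(2l+1)\,\alpha_{N,n}=-k^2\int_0^1r^{n+1}\int_{\Sp}(\eps(r\theta)-1)\,Y_N^\zeta\,\overline{Y^\zeta_{N-n}}\,d\theta\,dr+\mathcal O(1/N).
\end{equation}
Let $\vartheta$ be the latitude and $\phi$ the longitude relative to $\Pi_\zeta$, so that $\zeta\cdot\theta=e^{i\phi}\cos\vartheta$. With $I_q:=\int_{-\pi/2}^{\pi/2}\cos^q\vartheta\,d\vartheta$, we have
\[
Y_N^\zeta\,\overline{Y^\zeta_{N-n}}\,d\theta=\frac{e^{in\phi}\,d\phi}{2\pi}\;\frac{\cos^{2N-n+1}\vartheta\;d\vartheta}{\sqrt{I_{2N+1}\,I_{2N-2n+1}}}.
\]
The last factor is an even positive measure in $\vartheta$. Its mass is $1+\mathcal O(1/N)$ and its second moment is $\mathcal O(1/N)$. As $\eps\in C^2$, the double integral in \eqref{almost} equals
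\[
\frac1{2\pi}\int_{\Pi_\zeta}(\eps-1)(\zeta\cdot x)^n\,dA+\mathcal O(1/N).
\]
Dividing by $2l+1=2N+\mathcal O(1)$ gives \eqref{formula}. This ends the proof of Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2}}\label{sec3}

\subsection{Determination of the permittivity}
Fix a test function $\varphi$ on $(-T,T)$. By \eqref{distr}, $\int\varphi\,p_j(0,\cdot)$ is a Hermitian form in the incident field, continuous for the $C^2(\overline B)$ topology. By \eqref{data} and polarization, the two associated sesquilinear forms agree on the pairs
\[
(\theta\times d)\,e^{ik\theta\cdot x},\qquad(\theta'\times d')\,e^{ik\theta'\cdot x},\qquad\theta,\theta'\in\Theta,\quad d,d'\in\C^3 .
\]
They are real analytic in $(\theta,\theta')$, so they agree for all $\theta,\theta'\in\Sp$. Integrating over the directions, we conclude that \eqref{data} holds for every finite sum of multipoles.

By \eqref{m}, the two media have the same exponent $m$. By Theorem \ref{thm1}, they have the same null illuminations for large $N$, and hence the same moments \eqref{formula}. The following lemma, applied to $q=\eps_1-\eps_2$, then proves part 1).

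\begin{lemma}\label{lem-moments}
Let $q$ be continuous on $\R^3$ and supported in $\overline B\cap\{x_3\ge0\}$. If
\[
\int_{\Pi_\zeta}q(x)\,(\zeta\cdot x)^n\,dA=0\qquad\text{for all $\zeta$ and all $n\ge1$},
\]
then $q=0$.
\end{lemma}

\begin{proof}
Take a plane through $0$ other than $\{x_3=0\}$. Choose $\zeta=e+ie'$ spanning it, with $e_3=0$ and $e'_3>0$. In the coordinate $z=\zeta\cdot x$, the restriction of $q$ is supported in the closed upper half of the unit disc.

For $\Re\lambda>1$, Mergelyan's theorem shows that $z^{\lambda-1}$ is a uniform limit of polynomials on this half disc. Hence $\int q\,z^\lambda\,dA=0$. By analytic continuation in $\lambda$, this remains true for $\Re\lambda>-2$. In polar coordinates, it reads
\begin{equation}\label{atten}
\int_0^\pi e^{i\lambda\phi}\,q_\lambda(e\cos\phi+e'\sin\phi)\,d\phi=0,\qquad q_\lambda(\theta):=\int_0^1q(r\theta)\,r^{\lambda+1}\,dr .
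\end{equation}

Put $q^{(j)}:=\partial_\lambda^jq_\lambda|_{\lambda=0}$. This function is continuous on $\Sp$ and vanishes on the closed lower hemisphere. Assume that $q^{(i)}=0$ for all $i<j$. Differentiating \eqref{atten} $j$ times at $\lambda=0$, we see that $q^{(j)}$ has zero integral on every great circle. The Funk transform is injective on even functions \cite{He}, so $q^{(j)}$ is odd. As it vanishes on a hemisphere, it is zero.

By induction and analyticity, $q_\lambda=0$ for $\Re\lambda>-2$. All the moments of $r\mapsto q(r\theta)$ on $[0,1]$ vanish, and $q=0$.
\end{proof}

\subsection{Determination of the acoustic and Gr\"uneisen coefficients}\label{sec-acoustic}
We now write $\eps=\eps_1=\eps_2$. The total fields are the same for the two media.

\begin{lemma}\label{lem-density}
Let $g\in L^\infty(\Omega)$. If $\int_\Omega g\,|E|^2\,dx=0$ for the total field of every finite sum of multipoles, then $g=0$.
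\end{lemma}

\begin{proof}
Let $(E,H)$ solve the Maxwell equations in $2B$. Subtract from it the radiating free field generated by the current $(\eps-1)E$. The difference solves the free Maxwell system in $2B$, so its multipole series converges in $C^2(\overline B)$. The total fields of the partial sums converge to $E$ uniformly on $\overline\Omega$. By polarization, we conclude that $\int g\,E\cdot\overline{E'}=0$ for any two solutions in $2B$.

Fix $\xi\in\R^3\setminus\{0\}$ and orthonormal vectors $e,e'$ orthogonal to $\xi$. For large $t$, put $\mu:=(t^2+k^2-|\xi|^2/4)^{1/2}$ and
\[
\omega:=-\frac\xi2+ite+\mu e',\quad \eta:=\frac\xi{|\xi|}+\frac{|\xi|}{2\mu}e',\qquad
\overline{\omega'}:=\omega+\xi,\quad\eta':=\frac\xi{|\xi|}-\frac{|\xi|}{2\mu}e' .
\]
Both pairs $(\omega,\eta)$ and $(\omega',\eta')$ satisfy the conditions for \eqref{cgo}. Moreover, $\eta\cdot\eta'\to1$ as $t\to\infty$, while $\omega\cdot\eta'$, $\eta\cdot\overline{\omega'}$ and $\omega\cdot\overline{\omega'}$ stay bounded. Hence the corresponding solutions \eqref{cgo} satisfy $E\cdot\overline{E'}\to e^{-i\xi\cdot x}$ in $L^1(B)$. Thus $\widehat g(\xi)=0$, and $g=0$.
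\end{proof}

Since $T=\infty$, the functions $P(s)$ in \eqref{P} agree for the two media. By Lemma \ref{lem-density} and $\Im\eps>0$, for each $s>0$,
\begin{equation}\label{kernels}
b_1\Gamma_1K_1(s,\cdot)=b_2\Gamma_2K_2(s,\cdot)\qquad\text{almost everywhere in }\Omega .
\end{equation}
So the continuous function $K_2(s,y)/K_1(s,y)$, $y\in\Omega$, does not depend on $s$. By \eqref{gauss} and \eqref{holder}, $K_j(s,y)/K_j(s,y')\to1$ as $s\to\infty$. Hence this function does not depend on $y$ either:
\begin{equation}\label{prop}
K_2=\lambda_0K_1\quad\text{in }(0,\infty)\times\Omega,\ \text{ for a constant }\lambda_0>0 .
\end{equation}

\smallskip\noindent\emph{The density.}
Let $G:=\int_0^\infty K_1(s,\cdot)\,ds$. This is the Green's function of $-\nabla\cdot\rho_1^{-1}\nabla$ with pole at $0$, and it is comparable to $1/r$ by \eqref{gauss}. As $\rho_1$ is Lipschitz, $G$ is $C^1$ and locally $H^2$ away from $0$. By \eqref{prop}, it also solves $\nabla\cdot(\rho_2^{-1}\nabla G)=0$ in $\Omega$.

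The function $\psi:=\rho_1/\rho_2-1$ is Lipschitz and vanishes outside $\Omega$. Comparing the two equations for $G$, we get $\nabla\psi\cdot\nabla G=0$ almost everywhere in $\R^3$. For $M>0$, the function $\psi^2\min(G-M,0)$ is Lipschitz, has compact support and vanishes near $0$. Testing the equation of $G$ with it gives
\[
\int_{\{G<M\}}\rho_1^{-1}\,\psi^2\,|\nabla G|^2\,dx=0 .
\]
As $M$ is arbitrary, $\nabla G=0$ on the open set $\{\psi\ne0\}$. If this set were not empty, unique continuation for Lipschitz coefficients \cite{GL} would make $G$ constant in $\R^3\setminus\{0\}$. Therefore $\rho_1=\rho_2=:\rho$.

\smallskip\noindent\emph{The speed and the Gr\"uneisen coefficient.}
By \eqref{prop}, we have in $(0,\infty)\times\Omega$
\[
b_1\,\partial_sK_1=\nabla\cdot(\rho^{-1}\nabla K_1)=b_2\,\partial_sK_1 .
\]
For each $y$, the function $K_1(\cdot,y)$ is positive and tends to $0$ at infinity, so it is not constant. Hence $b_1=b_2$ almost everywhere, that is, $c_1=c_2$. Then $K_1=K_2$, and \eqref{kernels} gives $\Gamma_1=\Gamma_2$ almost everywhere in $\Omega$. This ends the proof of Theorem \ref{thm2}.

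\section{Proof of Proposition \ref{prop-local}}\label{sec4}

Let $\mathcal S_n\subset\mathcal S$ be the space of solutions with $U=\mathcal O(r^n)$, so that $\mathcal S_0=\mathcal S$. For such a solution, \eqref{schr} gives $\Delta U=\mathcal O(r^n)$. By \eqref{expansion} if $n\ge1$, and by Taylor's formula if $n=0$, we have
\begin{equation}\label{two-terms}
U=U_{(n)}+U_{(n+1)}+R,\qquad|R|+r|\nabla R|\le Cr^{n+3/2},
\end{equation}
where $U_{(j)}$ is a homogeneous polynomial field of degree $j$. As $E=\eps^{-1/2}V$, the fields $E$ and $H$ have expansions of the same form. We denote their terms by $E_{(j)}$ and $H_{(j)}$.

\subsection{The leading terms}
The quantities $\nabla\times E=ikH$, $\nabla\cdot E=-a\cdot E$, $\nabla\times H=-ik\eps E$ and $\nabla\cdot H=0$ are all $\mathcal O(r^n)$. Their terms of degree $n-1$ must vanish. So $E_{(n)}$ and $H_{(n)}$ are curl free and divergence free. Each of them is the gradient of a homogeneous harmonic polynomial of degree $n+1$, and thus lies in a space of dimension $2n+3$.

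If $E_{(n)}=H_{(n)}=0$, the solution is in $\mathcal S_{n+1}$. If $E_{(n)}\ne0$, then $E$ has exact order $n$. If $E_{(n)}=0$ and $H_{(n)}\neq0$, the terms of degree $n$ in $\nabla\times E=ikH$ give
\[
\nabla\times E_{(n+1)}=ikH_{(n)}\ne0,
\]
so $E$ has exact order $n+1$.

\subsection{End of the proof}
A solution in $\mathcal S_N$ is in $\mathcal Z_N$. Any other solution lies in $\mathcal S_n\setminus\mathcal S_{n+1}$ for some $n\le N-1$, and then $E$ has exact order $n$ or $n+1$. This proves (1). It also shows that
\begin{equation}\label{ZN}
\mathcal Z_N=\{(E,H)\in\mathcal S_{N-1}:\ E_{(N-1)}=0\}.
\end{equation}
Statement (2) follows from \eqref{ZN} and from \eqref{two-terms} with $n=N-1$.

Finally, $\mathcal S_{n+1}$ is cut out of $\mathcal S_n$ by at most $2(2n+3)$ linear conditions. By \eqref{ZN}, $\mathcal Z_N$ is cut out of $\mathcal S_{N-1}$ by at most $2N+1$ conditions. The total is
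\[
2\sum_{n=0}^{N-2}(2n+3)+2N+1=d_N,
\]
and three of these conditions are $E(0)=0$. This proves (3).

\section{Proof of Proposition \ref{prop-apriori}}\label{sec5}

Let $h_l$ be the spherical Hankel function of the first kind. Let $\Lambda$ be the operator on $\partial B$ that acts on $\mathbb Y_l$ as multiplication by $kh_l'(k)/h_l(k)$. We set
\[
\beta u:=(\partial_ru-\Lambda u)|_{\partial B},
\]
componentwise for vector fields. If $u$ is a radiating solution of the Helmholtz equation outside a compact subset of $B$, then $\beta u=0$. Thus $\beta$ sees only the incident part of a field. We write $\pi_{<\tau}$ and $\pi_{\ge\tau}$ for the projections on the spherical harmonics of degree $<\tau$ and $\ge\tau$. Norms without a subscript of functions on $\partial B$ are $L^2$ norms.

\subsection{A weighted estimate}

\begin{lemma}\label{lem-carleman}
There are $\tau_0$ and $C$, depending only on $k$, with the following property. Let $\tau\ge\tau_0$ be an integer, and let $u\in C^2(\overline B)$ have $\|u\|_\tau$ and $\|r^2\Delta u\|_\tau$ finite. Then
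\begin{equation}\label{carleman}
\tau\|u\|_\tau+\|\pi_{<\tau}\beta u\|\le C\big(\|r^2(\Delta+k^2)u\|_\tau+\|\pi_{\ge\tau}\beta u\|\big).
\end{equation}
\end{lemma}

\begin{proof}
We first prove the estimate with $\Delta$ in place of $\Delta+k^2$. By orthogonality, it suffices to take $u=u_l(r)Y$ with $Y\in\mathbb Y_l$ of unit norm. Put $r=e^t$ with $t<0$, $\nu:=l+\frac12$ and $z(t):=r^{1/2-\tau}u_l(r)$. Define
\[
y:=z'+(\tau+\nu)z,\qquad g:=y'+(\tau-\nu)y .
\]
A direct computation gives, with norms in $L^2(-\infty,0)$,
\[
\|z\|=\|u\|_\tau,\qquad\|g\|=\|r^2\Delta u\|_\tau,\qquad y(0)=u_l'(1)+(l+1)u_l(1).
\]
Since $z$ and $z''+2\tau z'$ are in $L^2$, we have $z\in H^2(-\infty,0)$. Write $\beta u=\beta_lY$. By \eqref{hankel},
\begin{equation}\label{beta}
|y(0)-\beta_l|\le k\,|z(0)| .
\end{equation}

For real $\gamma$ and $\phi\in H^1(-\infty,0)$, we have the identity
\begin{equation}\label{ode}
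\|\phi'+\gamma\phi\|^2=\|\phi'\|^2+\gamma^2\|\phi\|^2+\gamma|\phi(0)|^2 .
\end{equation}
Applied to $z$, it gives $\tau^2\|z\|^2+\tau|z(0)|^2\le\|y\|^2$. We now apply it to $y$, with $\gamma=\tau-\nu$. Note that $|\gamma|\ge\frac12$. We assume that $\tau\ge4k^2$.

\smallskip
\emph{The case $l<\tau$.} Here $\gamma\ge\frac12$, so $\|y\|^2+2|y(0)|^2\le4\|g\|^2$. With \eqref{beta}, this yields
\[
\tau^2\|z\|^2+|\beta_l|^2\le4\|g\|^2 .
\]

\emph{The case $l\ge\tau$.} Here $\gamma\le-\frac12$, so
\[
\|y\|^2\le4\|g\|^2+2|y(0)|^2\le4\|g\|^2+4|\beta_l|^2+4k^2|z(0)|^2 .
\]
The last term is absorbed by $\tau|z(0)|^2$, and we get $\tau^2\|z\|^2\le4\|g\|^2+4|\beta_l|^2$.

\smallskip
Summing over the harmonics gives the estimate for $\Delta$. Finally, we have $\|r^2\Delta u\|_\tau\le\|r^2(\Delta+k^2)u\|_\tau+k^2\|u\|_\tau$, and the last term is absorbed for large $\tau$.
\end{proof}

\subsection{The boundary terms generated by $\XN$}
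We will use Lemma \ref{lem-carleman} with $\tau=N$ for the electric field and with $\tau=N-1$ for the magnetic field. Accordingly, for $h=(E^h,H^h)\in\XN$, we set
\[
\operatorname{Low}(h):=\|\pi_{<N}\beta E^h\|+\|\pi_{<N-1}\beta H^h\|,\quad
\operatorname{High}(h):=\|\pi_{\ge N}\beta E^h\|+\|\pi_{\ge N-1}\beta H^h\| .
\]
The second quantity is not zero, because the Cartesian components of a multipole of order $l$ have degrees $l-1$, $l$ and $l+1$. It is small, however.

\begin{lemma}\label{lem-highlow}
For large $N$ and $h\in\XN$, we have $\operatorname{High}(h)\le\frac CN\operatorname{Low}(h)$, with $C$ depending only on $k$. Moreover, $\operatorname{Low}(h)=0$ only if $h=0$.
\end{lemma}

\begin{proof}
By Section \ref{sec-special}, a multipole of order $l$ is a Herglotz wave whose density has three pieces, of degrees $l-1$, $l$ and $l+1$. The piece of degree $l-1$ has norm at least $1/\sqrt2$ times that of each of the other two. It belongs to the electric field for a TM multipole and to the magnetic field for a TE multipole. Pieces that come from multipoles of different orders or types are orthogonal.

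In $\XN$, the TM orders satisfy $l-1<N$ and the TE orders satisfy $l-1<N-1$. So the piece of degree $l-1$ is always counted in $\operatorname{Low}(h)$. This gives the second claim.

Only the orders $l\ge N-2$ contribute to $\operatorname{High}(h)$, through their pieces of degree $l$ or $l+1$. By \eqref{wronski}, $\beta$ multiplies the norm of a piece of degree $j$ by $4\pi/(k|h_j(k)|)$. By \eqref{hankel}, for $j=l$ and $j=l+1$ this factor is at most $C/N$ times its value at $j=l-1$. The first claim follows.
\end{proof}

\subsection{End of the proof}
For a pair of vector fields, put
\[
[\![(V,H)]\!]:=\|V\|_N+\|H\|_{N-1}.
\]
Let $Y\in\mathbb Y_N$ have unit norm and put $U_Y:=(E_Y,H_Y)$. From \eqref{multipole}, we compute
\[
H_Y=\frac{1}{N(N+1)}\big(k^2x\,u_Y+\nabla(u_Y+r\partial_ru_Y)\big).
\]
Together with \eqref{bessel} and $\|\nabla_{\Sp}Y\|^2=N(N+1)$, this gives
\begin{equation}\label{free}
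\|E_Y\|_N\le C/N,\qquad\|H_Y\|_{N-1}\le C .
\end{equation}

Let $\sigma\in\{0,1\}$ and $h\in\XN$. Assume that the total field of $\sigma U_Y+h$ is in $\mathcal Z_N$. Let $U=(V,H)$ be the corresponding solution of \eqref{schr}, and set $W:=U-\sigma U_Y$. By Proposition \ref{prop-local}(2), $[\![U]\!]$ and $[\![W]\!]$ are finite. We have
\[
(\Delta+k^2)W=QU\quad\text{in }B,\qquad\beta W=\beta h .
\]
The second equality holds because, outside $\overline\Omega$, $V=E$ and $W-h$ is the scattered field. Since $Q$ is bounded and $r\le1$,
\[
\|r^2QU\|_N+\|r^2QU\|_{N-1}\le C[\![U]\!].
\]
We apply Lemma \ref{lem-carleman} to the first three components of $W$ with $\tau=N$, and to the last three with $\tau=N-1$. With Lemma \ref{lem-highlow}, we obtain
\[
N[\![W]\!]+\operatorname{Low}(h)\le C[\![W]\!]+C\sigma[\![U_Y]\!]+\frac CN\operatorname{Low}(h),
\]
where $C$ does not depend on $N$, $Y$ or $h$. For large $N$, this and \eqref{free} give
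\[
N[\![W]\!]+\operatorname{Low}(h)\le C\sigma .
\]
For $\sigma=0$, we get $\operatorname{Low}(h)=0$, and hence $h=0$. For $\sigma=1$, we get
\[
\|\sqrt\eps\,E-E_Y\|_N+\|H-H_Y\|_{N-1}\le C/N .
\]
With the first bound in \eqref{free}, this is \eqref{apriori}. This ends the proof of Proposition \ref{prop-apriori}.

\section{Appendices}\label{sec6}

\subsection{Spherical Bessel functions and multipoles}\label{sec-special}
The formulas used here can be found in \cite[Chapter 10]{DLMF} and \cite[Chapters 2 and 6]{CK}. Put $\fh_l(r):=ik^{l+1}h_l(kr)/(2l-1)!!$. The power series of the spherical Bessel functions give, uniformly for $0<r\le1$,
\begin{equation}\label{bessel}
r^{-l}\fj_l(r)=1+\mathcal O(1/l),\qquad r^{l+1}\fh_l(r)=1+\mathcal O(1/l).
\end{equation}
The first relation may be differentiated twice in $r$.

The explicit formula
\[
k^2|h_l(k)|^2=\sum_{j=0}^l\frac{(2j)!\,(l+j)!}{(j!)^2\,(l-j)!\,(2k)^{2j}}
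\]
shows that $|h_{l-1}(k)|\le|h_l(k)|$. This also holds for $l=0$, with $h_{-1}(k)=e^{ik}/k$. The recurrences $kh_l'=kh_{l-1}-(l+1)h_l$ and $kh_{l+1}=(2l+1)h_l-kh_{l-1}$, evaluated at $k$, then give
\begin{equation}\label{hankel}
\Big|\frac{kh_l'(k)}{h_l(k)}+l+1\Big|\le k,\qquad|h_{l+1}(k)|\ge\Big(\frac{2l+1}k-1\Big)|h_l(k)| .
\end{equation}
For $Y\in\mathbb Y_l$, the Herglotz wave with density $Y$ is
\[
u(x)=\int_{\Sp}e^{ikx\cdot\theta}Y(\theta)\,d\theta=4\pi i^lj_l(kr)\,Y(x/r).
\]
By the Wronskian relation $j_l(k)h_l'(k)-j_l'(k)h_l(k)=i/k^2$, it satisfies
\begin{equation}\label{wronski}
\|\beta u\|=\frac{4\pi}{k\,|h_l(k)|}\,\|Y\| .
\end{equation}

Up to a common factor that depends on $l$, the fields $E_Y$ and $H_Y$ are the Herglotz waves with densities $\theta\times\nabla_{\Sp}Y$ and $-\nabla_{\Sp}Y$. These two densities have the same norm. The Cartesian components of the first one are in $\mathbb Y_l$. The second one splits according to
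\[
\nabla_{\Sp}Y=\frac{l+1}{2l+1}\big(\nabla_{\Sp}Y+l\,\theta Y\big)+\frac l{2l+1}\big(\nabla_{\Sp}Y-(l+1)\,\theta Y\big).
\]
The two terms have components in $\mathbb Y_{l-1}$ and $\mathbb Y_{l+1}$, respectively. The first term carries the fraction $\frac{l+1}{2l+1}$ of the squared norm. The three families obtained in this way are the usual vector spherical harmonics, and they are mutually orthogonal.

\subsection{Published results used in the proofs}\label{sec-cited}

\subsubsection*{Heat kernel bounds}
Let $b$ and $\rho$ be measurable and lie between two positive constants. The heat kernel of $\mathcal A=-b^{-1}\nabla\cdot\rho^{-1}\nabla$ on $\R^3$ is continuous. There are $C>0$ and $\gamma\in(0,1)$ such that, for all $s>0$ and $y,y'\in\R^3$,
\begin{gather}
C^{-1}s^{-3/2}e^{-C|y|^2/s}\le K(s,y)\le Cs^{-3/2}e^{-|y|^2/Cs},\label{gauss}\\
|K(s,y)-K(s,y')|\le Cs^{-3/2}\big(|y-y'|/\sqrt s\big)^\gamma .\label{holder}
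\end{gather}
The same bounds hold with any pole in place of $0$. See \cite{Ar}, and \cite{St} for a measurable weight $b$.

\subsubsection*{Expansion at a point}
If $u\in C^2(\overline B)$ and $|\Delta u|\le Cr^n$ for an integer $n\ge1$, then near $0$
\begin{equation}\label{expansion}
u=P+R,\qquad|R|+r|\nabla R|\le C'r^{n+3/2},
\end{equation}
where $P$ is a harmonic polynomial of degree at most $n+1$, see \cite{CF}. One obtains it by subtracting from the Newtonian kernel its Taylor polynomial of degree $n+1$.

\subsubsection*{Complex geometric optics solutions with linear phase}
Let $\eps$ satisfy (H1). Let $\omega,\eta\in\C^3$ satisfy $\omega\cdot\omega=k^2$ and $\omega\cdot\eta=0$, with $|\Im\omega|$ large enough. Then the Maxwell equations have a solution in $2B$ of the form
\begin{equation}\label{cgo}
E=e^{i\omega\cdot x}\,(\eta+\phi\,\omega+R),\qquad\|\phi\|_{L^2(B)}+\|R\|_{L^2(B)}\le\frac{C|\eta|}{|\Im\omega|},
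\end{equation}
where $\phi$ is a scalar function. This is the construction of \cite{CP}, in the form given in \cite{Ha}.

\end{document}
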